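\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\kk}{\mathbf k}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde{\mathbb S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\af}{\mathrm{af}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the dimension of affine Lusztig varieties}
\author{Claude}
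\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of He says that an affine Lusztig variety is nonempty exactly when the matching affine Deligne--Lusztig variety is, and that their dimensions differ by the dimension of an affine Springer fiber. We give a short proof, valid in every residue characteristic. It rests on a family of degree two cohomology classes of the affine flag variety, indexed by the points of an apartment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Affine Lusztig varieties and affine Deligne--Lusztig varieties}
Fix an algebraically closed field $\kk$. Let $L$ be either $\kk(\!(\epsilon)\!)$ or, if $\operatorname{char}\kk>0$, the fraction field of the Witt ring of $\kk$. For a connected reductive group $\bG$ over $L$, write $\breve G=\bG(L)$, choose an Iwahori subgroup $\CI$, and let $\tW$ be the Iwahori--Weyl group. Elements $w\in\tW$ and $\gamma\in\breve G$ determine the \emph{affine Lusztig variety}
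\[
Y_w(\gamma)=\{g\CI;\ g^{-1}\gamma g\in\CI\dot w\CI\}\subset\Fl=\breve G/\CI .
\]
The definition goes back to Lusztig; see \cite[\S1.2]{He23} for its history. When $\ell(w)=0$, one recovers the affine Springer fibers of Kazhdan and Lusztig \cite{KL}, whose dimensions were computed by Bezrukavnikov \cite{Be} and, in mixed characteristic, by Chi \cite{Chi24}. The analogous varieties in the affine Grassmannian were studied by Kottwitz and Viehmann \cite{KV}, Bouthier \cite{Bou} and Chi \cite{Chi22}.

Now let $\bG'$ be a residually split connected reductive group over a non-archimedean local field $F'$. Let $\sigma$ be the Frobenius map of $\breve G'=\bG'(\breve F')$, and let $\CI'$ be a $\sigma$-stable Iwahori subgroup. Twisting the conjugation by $\sigma$ gives Rapoport's \emph{affine Deligne--Lusztig varieties}
\[
X_w(b)=\{g\CI';\ g^{-1}b\sigma(g)\in\CI'\dot w\CI'\},\qquad b\in\breve G'.
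\]

\subsection{Main result}
Following He \cite{He23}, we call $\bG'$ \emph{associated} with $\bG$ if their Iwahori--Weyl groups are identified, compatibly with the length functions and the semidirect product decompositions. The conjugacy class $\{\gamma\}$ determines a straight conjugacy class $C_\gamma$ of $\tW$, and hence a $\sigma$-conjugacy class $f_{\bG,\bG'}(\{\gamma\})$ of $\breve G'$; see \S\ref{sec:straight}. The \emph{affine Springer fiber associated with $\gamma$} is $Y_\gamma=Y_x(\gamma)$, where $x$ has minimal length in $C_\gamma$. Our aim is a simpler proof of the main theorem of \cite{He23}.

\begin{theorem}\label{thm:main}
Let $\bG'$ be associated with $\bG$, let $\gamma\in\breve G$ be regular semisimple, and let $[b]=f_{\bG,\bG'}(\{\gamma\})$. For every $w\in\tW$, the varieties $Y_w(\gamma)$ and $X_w(b)$ are both empty or both nonempty. In the second case,
\[
\dim Y_w(\gamma)=\dim X_w(b)+\dim Y_\gamma<\infty .
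\]
\end{theorem}

In \cite{He23}, the characteristic of $\kk$ is assumed to be zero or prime to the order of the relative Weyl group. We need no such assumption.

\subsection{Strategy and earlier work}
He's proof starts with Deligne--Lusztig reduction and the He--Nie theorem on minimal length elements. These reduce the problem to elements $w=ux$, with $x$ straight and $u$ in a finite parabolic subgroup $W_K$. For such elements he projects to the partial flag variety of type $K$. We keep these standard steps. The substance of \cite{He23} lies in what follows them:
\begin{itemize}
\item a Hodge--Newton decomposition for ordinary conjugation;
\item equidimensionality of affine Springer fibers, via topological Jordan decomposition;
\item nonemptiness of the regular locus at every parahoric level;
\item dimension estimates for classical Lusztig varieties, obtained from theorems of Lusztig and Springer by a second reduction.
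\end{itemize}

We replace all four by one construction. To a point $p$ of the apartment we attach a class $\lambda_p\in H^2(\Fl)$, affine in $p$. It is pulled back from the partial flag variety of type $K$ when $W_K$ fixes $p$, and it is ample for a suitable $p$. On $Y_w(\gamma)$ one has $\lambda_p=\lambda_{w(p)}$, and this gives the upper bound for the dimension. For straight $x$, the set of $p$ with $\lambda_p^m=0$ on $Y_x(\gamma)$ is Zariski closed and stable under the centralizer of $x$. It follows that this set is empty or the whole apartment, and this gives the lower bound.

The closest earlier argument is that of Kazhdan and Lusztig \cite[\S4]{KL}. They treat the case $x=1$ at hyperspecial level for split groups over $\mathbb C(\!(\epsilon)\!)$, and the idea of using the action of the affine Weyl group on the homology of $\Fl$ is theirs. The interplay of the affine Springer action with Chern classes is developed by Oblomkov and Yun \cite{OY}. Yun \cite{Yun} studies polynomials in degree two classes on affine Springer fibers of Lie algebras, and obtains much finer results in large characteristic by global methods. Our Lemma~\ref{lem:cent} is modeled on the action of braid centralizers on the cohomology of Deligne--Lusztig varieties \cite{BM}. The use of line bundles in the upper bound follows \cite[\S9]{DL}.

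We do not reprove equidimensionality or the results on the regular locus. The latter are used in the study of irreducible components in \cite{He25,Sh}.

\section{Preliminary}

\subsection{Flag varieties and relative position}\label{sec:flag}
Choose a maximal split torus $\bS$ of $\bG$ whose apartment contains the alcove $\mathfrak a$ of $\CI$. We write $\CA$ for the set of rational points of this apartment in the building of the adjoint group. It is an affine space under the span $V\subset X_*(\bS)_\BQ$ of the coroots. The group $\tW=W_{\af}\rtimes\Omega$ acts on $\CA$, with linear parts in the relative Weyl group $W_0$. The affine Weyl group $W_{\af}$ acts faithfully, and its translations form a lattice in $V$.

Let $\tS$ be the set of reflections in the walls of $\mathfrak a$. Call $K\subset\tS$ \emph{spherical} if it generates a finite group $W_K$. We then have a parahoric subgroup $\CP_K\supset\CI$, its reductive quotient $\bar\CP_K$, and a projection
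\[
\pi_K:\Fl\to\Fl_K=\breve G/\CP_K .
\]
This is a bundle whose fiber is the flag variety of $\bar\CP_K$. For $s\in\tS$, the fibers of $\pi_s$ are the \emph{lines of type $s$}.

The ind-scheme $\Fl$ is a union of projective Schubert varieties, and it carries a line bundle that is ample on each of them \cite{PR,Ri,Zhu,BS}. If $\operatorname{char}\kk>0$, we pass to perfections throughout; this affects neither dimension nor \'etale cohomology. A \emph{subvariety} of $\Fl$ is an irreducible locally closed subset of a Schubert variety. The dimension of a locally closed subset of $\Fl$ is the supremum of the dimensions of its subvarieties, with $\dim\emptyset=-\infty$.

Write $\inv(g\CI,g'\CI)=w$ if $g^{-1}g'\in\CI\dot w\CI$, and let $O(w)\subset\Fl\times\Fl$ be the set of such pairs. We use two standard facts.
\begin{enumerate}
\item[(a)] {\it The closure $\overline{O(w)}$ is the union of the $O(w')$ with $w'\le w$. Under either projection to $\Fl$ it is an \'etale locally trivial bundle of Schubert varieties, in which $O(w)$ is the bundle of open cells. In particular, the inclusion $O(w)\to\overline{O(w)}$ is affine.}
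\item[(b)] {\it If $\ell(ww')=\ell(w)+\ell(w')$, then $O(w)\times_{\Fl}O(w')\to O(ww')$ is an isomorphism.}
\end{enumerate}
We abbreviate $Y_w(\gamma)$ to $Y_w$. Thus $Y_w=\{c\in\Fl;\ \inv(c,\gamma c)=w\}$.

\subsection{Straight conjugacy classes}\label{sec:straight}
An element $x\in\tW$ is \emph{straight} if $\ell(x^n)=n\ell(x)$ for all $n\ge0$. A conjugacy class containing such an element is also called straight, and its straight elements are exactly its elements of minimal length. The map $f_{\bG,\bG'}$ is defined by means of the following two results.
\begin{enumerate}
\item[(a)] {\it For $\gamma\in\breve G$ there is a straight class $C_\gamma$ such that a straight element $x$ satisfies $Y_x(\gamma)\ne\emptyset$ if and only if $x\in C_\gamma$} \cite[\S3]{HN20}.
\item[(b)] {\it There is a bijection $[b]\mapsto C_b$ from $\sigma$-conjugacy classes to straight classes such that a straight element $x$ satisfies $X_x(b)\ne\emptyset$ if and only if $x\in C_b$. In that case $\dim X_x(b)=0$.} See \cite[Theorems 3.5, 3.7 and 4.8]{He14}, and \cite[\S2]{He16} for general groups.
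\end{enumerate}
The relation $[b]=f_{\bG,\bG'}(\{\gamma\})$ means that $C_b=C_\gamma$.

\begin{lemma}\label{lem:closed}
If $x$ is straight, then $Y_x$ is closed in $\Fl$.
\end{lemma}

\begin{proof}
The function $\rho(c,c')=\ell(\inv(c,c'))$ is symmetric and $\breve G$-invariant, and it satisfies the triangle inequality. Let $c\in Y_x$ and $c'\in Y_w$. By \S\ref{sec:flag}(b), $\inv(c,\gamma^nc)=x^n$. So $n\ell(x)\le n\ell(w)+2\rho(c,c')$ for all $n$, and $\ell(w)\ge\ell(x)$. Hence $Y_x$, if nonempty, is the inverse image of $\overline{O(x)}$ under $c\mapsto(c,\gamma c)$.
\end{proof}

\subsection{Finite-dimensionality}
Regular semisimplicity enters only through the next lemma. It is a form of Harish-Chandra's compactness lemma (compare \cite[\S\S2--3]{KL}), and we include a proof that covers all $\bG$ and $L$.

\begin{lemma}\label{lem:finite}
If $\gamma$ is regular semisimple, then $\dim Y_w<\infty$ for all $w$.
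\end{lemma}

\begin{proof}
Let $\bT$ be the maximal torus containing $\gamma$, and let $E/L$ be a finite Galois extension splitting it. Take an Iwasawa decomposition $\bG(E)=\bT(E)\bU(E)\CK_E$, where $\bT\bU$ is a Borel subgroup over $E$ and $\CK_E$ is a bounded subgroup. Let $g=tnk$ range over the elements of $\breve G$ with $g\CI\in Y_w$.

The elements $\gamma^{-1}n^{-1}\gamma n=\gamma^{-1}k(g^{-1}\gamma g)k^{-1}$ are bounded. No root takes the value $1$ at $\gamma$, so $n\mapsto\gamma^{-1}n^{-1}\gamma n$ is an automorphism of the variety $\bU$. Therefore $n$ is bounded, and so is $t^{-1}g$. It follows that $t^{-1}\phi(t)=(t^{-1}g)\,\phi(t^{-1}g)^{-1}$ is bounded for each $\phi\in\operatorname{Gal}(E/L)$. Thus the valuation of $t$, an element of $X_*(\bT)$, stays at bounded distance from the Galois invariants.

Let $\Lambda\subset\bT(L)$ be the group of values of the Galois invariant cocharacters at a fixed uniformizer of $L$. We have shown that $t$, and hence $g$, lies in the product of $\Lambda$ with a bounded set. So $Y_w\subset\Lambda\cdot Z$ for a finite union $Z$ of Schubert varieties. Bounded subsets of $\Lambda$ are finite, so each subvariety of $Y_w$ is covered by finitely many translates of $Z$. Hence $\dim Y_w\le\dim Z$.
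\end{proof}

\section{Degree two classes}\label{sec:two}

\subsection{Projections to partial flag varieties}
In this section $\gamma$ is any element of $\breve G$. Given $w\in\tW$, choose $n\ge1$ such that $w^n$ acts on $\CA$ as a translation, say by $n\nu_w$. Put
\[
V_w=\{p\in\CA;\ w(p)=p+\nu_w\},\qquad p^w=\frac1n\sum_{i=0}^{n-1}w^i(p)\quad(p\in\CA).
\]
Then $p^w\in V_w$. The following theorem is the heart of the paper.

\begin{theorem}\label{thm:proj}
Let $K\subset\tS$ be spherical.
\begin{enumerate}
\item If $W_K$ fixes $V_w$ pointwise, then $\dim\pi_K(Z)=\dim Z$ for every projective subvariety $Z\subset Y_w$.
\item If $x$ is straight, then $\dim\pi_K(Y_x)=\dim Y_x$.
\end{enumerate}
\end{theorem}

We use cohomology with coefficients in $\BQ_l$, where $l\ne\operatorname{char}\kk$, and we ignore Tate twists. The cohomology of an ind-scheme is the inverse limit of the cohomology of its closed subschemes of finite type.

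\subsection{The classes $\lambda_p$}\label{sec:lambda}
The neutral component of $\Fl$ is paved by Schubert cells, and the closures of the one-dimensional cells are the lines $\CP_s/\CI$. The other components are translates of it. Since $\pi_s$ is a $\mathbb P^1$-bundle, a class in $H^2(\Fl)$ has the same degree on all lines of type $s$ in a given component. Consequently, for any rational numbers $(n_s)_{s\in\tS}$, there is a unique class in $H^2(\Fl)$ of degree $n_s$ on every line of type $s$. By uniqueness, it is $\breve G$-invariant. Comparison with the paving of $\Fl_K$ shows that it is a pullback from $\Fl_K$ if $n_s=0$ for all $s\in K$.

Choose a $W_0$-invariant inner product on $V$. The reductive quotient of $\CI$ is a torus with character lattice $X^*(\bS)$, and it is a maximal torus of each $\bar\CP_s$. The two coroots of $\bar\CP_s$ are normal to the wall $H_s$ of $s$. Let $\alpha_s^\vee$ be the one that points into $\mathfrak a$, and pick $h_s\in H_s$. For $p\in\CA$, define
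\[
\lambda_p\in H^2(\Fl)\quad\text{to be the class with degrees}\quad n_s=(p-h_s,\alpha_s^\vee).
\]
The map $p\mapsto\lambda_p$ is affine, and we have:
\begin{enumerate}
\item[(a)] {\it If $W_K$ fixes $p$, then $\lambda_p$ is a pullback from $\Fl_K$.}
\end{enumerate}

Now let $n_s>0$ be the degrees of an ample line bundle on the neutral component. The alcove $\mathfrak a$ is a product of simplices, and the functions $(p-h_s,\alpha_s^\vee)$ are positive multiples of their barycentric coordinates. We may therefore rescale the inner product on each irreducible factor of $V$ so that these functions take the values $n_s$ at some point $p_0\in\mathfrak a$. We fix this normalization. By ampleness and $\breve G$-invariance:
\begin{enumerate}
\item[(b)] {\it The class $\lambda_{p_0}^m$ is nonzero on every projective subvariety of $\Fl$ of dimension at least $m$.}
\end{enumerate}

\begin{lemma}\label{lem:rel}
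On $O(w)$ we have $\pr_2^*\lambda_p=\pr_1^*\lambda_{w(p)}$ for all $p\in\CA$.
\end{lemma}

\begin{proof}
By \S\ref{sec:flag}(b), it is enough to treat $w\in\Omega$ and $w\in\tS$.

If $w\in\Omega$, then $O(w)$ is the graph of $g\CI\mapsto g\dot w\CI$. This map takes lines of type $s$ to lines of type $s'=w^{-1}sw$, while $w$ takes $(H_{s'},\alpha_{s'}^\vee)$ to $(H_s,\alpha_s^\vee)$. So the two classes have the same degrees.

Let $w=s\in\tS$. For $p\in H_s$ the claim follows from (a), as $\pi_s\circ\pr_1=\pi_s\circ\pr_2$ on $O(s)$. A character $\chi\in X^*(\bS)$ gives a character of $\CI$, and hence a homogeneous line bundle $\CL_\chi$ on $\Fl$. With the appropriate sign convention, $\CL_\chi$ has degree $\langle\chi,\alpha_t^\vee\rangle$ on the lines of type $t$, for every $t\in\tS$. Hence
\[
\lambda_{p+v}=\lambda_p+c_1(\CL_v)\qquad(v\in V),
\]
where the inner product is used to view $v$ as a rational character. On $O(s)=\breve G/(\CI\cap\dot s\CI\dot s^{-1})$, the homogeneous line bundles $\pr_2^*\CL_\chi$ and $\pr_1^*\CL_{s\chi}$ come from the same character, so they are isomorphic. The claim for $p$ therefore implies the claim for $p+v$.
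\end{proof}

Pull this identity back along $c\mapsto(c,\gamma c)$, and use $\gamma^*\lambda_p=\lambda_p$. Since $p\mapsto\lambda_p$ is affine, we get
\begin{equation}\label{eq:avg}
\lambda_p=\lambda_{w(p)}=\lambda_{p^w}\quad\text{on }Y_w .
\end{equation}

\subsection{The centralizer of a straight element}
We recall two properties of the affine Hecke category. Its objects are $\CI$-equivariant constructible complexes on $\Fl$ supported on finitely many Schubert varieties. We view them as $\breve G$-equivariant complexes on $\Fl\times\Fl$, so that convolution is
\[
\mathcal F*\mathcal F'=R\pr_{13!}(\pr_{12}^*\mathcal F\otimes\pr_{23}^*\mathcal F').
\]
Let $\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions of the constant sheaf on $O(w)$. Then $\Delta_1$ is the unit, and up to cohomological shifts,
\begin{equation}\label{eq:conv}
\Delta_w*\Delta_{w'}\cong\Delta_{ww'}\ \text{ if }\ell(ww')=\ell(w)+\ell(w'),\qquad
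\Delta_w*\nabla_{w^{-1}}\cong\Delta_1\cong\nabla_{w^{-1}}*\Delta_w .
\end{equation}
See \cite[Lemma 8]{AB}, and \cite[\S3]{ALWY} in mixed characteristic. The proof is the same for every $\bG$. The first formula and its analog for $\nabla$ come from \S\ref{sec:flag}(b). They reduce the second to $w\in\tS$, where it amounts to the vanishing of the cohomology of an affine line relative to a point.

\begin{lemma}\label{lem:cent}
Let $x$ be straight, and let $z\in\tW$ commute with $x$. For $p\in\CA$ and $m\ge0$, the class $\lambda_p^m$ vanishes on $Y_x$ if and only if $\lambda_{z(p)}^m$ does.
\end{lemma}

\begin{proof}
The integers $\ell(zx^N)-N\ell(x)$ are nonincreasing in $N$. They are at least $-\ell(z)$, because $x$ is straight. So for large $N$ the element $y=zx^N$ satisfies
\[
xy=yx,\qquad\ell(xy)=\ell(x)+\ell(y).
\]
By \eqref{eq:conv}, both $\Delta_{xy}*\nabla_{y^{-1}}$ and $\nabla_{y^{-1}}*\Delta_{xy}$ are shifts of $\Delta_x$. Consider the complex on $\Fl\times\Fl$ given by
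\[
\CK(c,c')=\Delta_{xy}(c,c')\otimes\nabla_{y^{-1}}(c',\gamma c),
\]
where the arguments indicate pullbacks. It is supported on $\overline{O(xy)}$, which is proper over each factor. We compute its two direct images by proper base change.

The direct image under $\pr_1$ is $(\Delta_{xy}*\nabla_{y^{-1}})(c,\gamma c)$. For $\pr_2$, substitute $c''=\gamma c$. Since $\Delta_{xy}$ is $\gamma$-equivariant, $\CK$ becomes
\[
\nabla_{y^{-1}}(c',c'')\otimes\Delta_{xy}(c'',\gamma c'),
\]
so the direct image under $\pr_2$ is $(\nabla_{y^{-1}}*\Delta_{xy})(c',\gamma c')$. Thus both direct images are shifts of the constant sheaf on the closed subset $Y_x$.

Put $H=H^*(\Fl\times\Fl,\CK)$. For $i=1,2$, the sets $\pr_i^{-1}(Z)\cap\overline{O(xy)}$, with $Z\subset\Fl$ closed of finite type, are cofinal among the closed subsets of finite type of $\overline{O(xy)}$. So $H$, regarded as an $H^*(\Fl)$-module through $\pr_i^*$, is a shift of $H^*(Y_x)$. In particular, a class $\xi\in H^*(\Fl)$ vanishes on $Y_x$ if and only if $\pr_i^*\xi$ annihilates $H$.

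Finally, $\CK$ is extended by zero from $O(xy)$. By Lemma~\ref{lem:rel}, the classes $\pr_2^*\lambda_p$ and $\pr_1^*\lambda_{xy(p)}$ therefore act on $H$ by the same operator. Hence $\lambda_p^m$ vanishes on $Y_x$ if and only if $\lambda_{xy(p)}^m$ does. As $xy=x^{N+1}z$, we have $\lambda_{xy(p)}=\lambda_{z(p)}$ on $Y_x$ by \eqref{eq:avg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}
(1) Let $m=\dim Z$. By \S\ref{sec:lambda}(b), $\lambda_{p_0}^m\ne0$ on $Z$. By \eqref{eq:avg}, we may replace $p_0$ by $p_0^w\in V_w$, which is fixed by $W_K$. By \S\ref{sec:lambda}(a), this nonzero class of degree $2m$ comes from $\pi_K(Z)$. So $\dim\pi_K(Z)\ge m$.

(2) Let $m\ge0$ be an integer with $\dim\pi_K(Y_x)<m$. We must show that $\dim Y_x<m$. Choose $p\in\CA$ fixed by $W_K$. By \S\ref{sec:lambda}(a), $\lambda_p^m=0$ on $Y_x$. By \eqref{eq:avg}, the same holds with $p^x$ in place of $p$.

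The points $p^x$ and $p_0^x$ lie in $V_x$, so their difference $v=p_0^x-p^x$ is fixed by the linear part of $x$. For some integer $r>0$, the translation by $rv$ is an element $z$ of $W_{\af}$. It commutes with $x$, since $W_{\af}$ is normal in $\tW$ and acts faithfully. By Lemma~\ref{lem:cent}, the polynomial map
\[
\BQ\to H^{2m}(Y_x),\qquad t\mapsto\lambda_{p^x+tv}^m
\]
vanishes at $t=0,r,2r,\dots$. So it vanishes at $t=1$. By \eqref{eq:avg}, this says that $\lambda_{p_0}^m=0$ on $Y_x$. Since $Y_x$ is closed, \S\ref{sec:lambda}(b) gives $\dim Y_x<m$. \qed

\section{Comparison of dimensions}

From now on, $\gamma$ and $b$ are as in Theorem~\ref{thm:main}. We write $X_w=X_w(b)$ and $C=C_\gamma=C_b$.

\subsection{Deligne--Lusztig reduction}
The argument for the next lemma is that of \cite[Theorem 1.6]{DL}.

\begin{lemma}\label{lem:DL}
Let $D(w)$ stand for either $\dim Y_w$ or $\dim X_w$, and let $s\in\tS$.
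\begin{enumerate}
\item If $\ell(sws)=\ell(w)$, then $Y_w\cong Y_{sws}$ and $D(w)=D(sws)$.
\item If $\ell(sws)=\ell(w)-2$, then $D(w)=1+\max\{D(sw),D(sws)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $sws\ne w$. After exchanging $w$ and $sws$ in case (1) if necessary, we have $sw<w$ \cite[Lemma 1.6.4]{DL}. For $c\in Y_w$, let $c'$ be the unique point with $\inv(c,c')=s$ and $\inv(c',\gamma c)=sw$. The map $c\mapsto(c',\gamma c)$ identifies $Y_w$ with
\[
\{(c',c'');\ \inv(c',c'')=sw,\ \inv(c'',\gamma c')=s\}.
\]
In case (1), this is $Y_{sws}$ by \S\ref{sec:flag}(b). In case (2), the line of type $s$ through $c''$ has one point in position $sws$ from $c'$, and all its other points are in position $sw$. So the projection to $c'$ has image $Y_{sw}\sqcup Y_{sws}$, with fibers $\mathbb G_m$ over the first part and $\mathbb A^1$ over the second. For $X_w$, replace $\gamma$ by $b\sigma$, a universal homeomorphism that preserves relative positions.
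\end{proof}

\subsection{Minimal length elements}
Write $w\to w'$ if $w'$ is obtained from $w$ by a sequence of conjugations by elements of $\tS$, none of which increases the length. We need the following combinatorial result of He and Nie.

\begin{theorem}[{\cite[Propositions 2.4 and 2.7, Theorem 3.8]{HN14}}]\label{thm:HN}\leavevmode
\begin{enumerate}
\item For every $w\in\tW$ there are a spherical set $K$, an element $u\in W_K$ and a straight element $x$ with the following properties: $w\to ux$; $xKx^{-1}=K$; $x$ has minimal length in $W_Kx$; and $W_K$ fixes $V_{ux}$ pointwise.
\item If $x$ and $x'$ are conjugate straight elements, then $x\to\tau x'\tau^{-1}$ for some $\tau\in\Omega$.
\end{enumerate}
\end{theorem}

The last property in (1) is built into the construction: in loc.\ cit., $W_K$ is the group generated by the reflections in the affine root hyperplanes that contain $V_{ux}$.

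Right translation by $\dot\tau$ identifies $Y_{\tau x'\tau^{-1}}$ with $Y_{x'}$. So by (2) and Lemma~\ref{lem:DL}, the variety $Y_\gamma=Y_x$ does not depend, up to isomorphism, on the straight element $x\in C$. Put $d=\dim Y_\gamma$. By \S\ref{sec:straight}(a) and Lemma~\ref{lem:finite}, $d$ is a nonnegative integer. With our convention for the empty set, Theorem~\ref{thm:main} now takes the form
\begin{equation}\label{eq:main}
\dim Y_w=\dim X_w+d\qquad\text{for all }w\in\tW .
\end{equation}

\subsection{The fibers of $\pi_K$}\label{sec:fiber}
Let $K$ and $x$ be as in Theorem~\ref{thm:HN}(1). We recall the description of the fibers of $\pi_K$, following \cite[\S\S3--4]{He14}. Write $h\mapsto\bar h$ for the map $\CP_K\to\bar\CP_K$. Let $B$ be the image of $\CI$, and let $\CB=\bar\CP_K/B$.

The facet of $\CP_K$ and its image under $x$ span the same affine subspace. So by Bruhat--Tits theory, $\CP_K\cap\dot x\CP_K\dot x^{-1}$ maps onto the reductive quotients of both parahoric subgroups, with the same kernel. Conjugation by $\dot x$ thus induces an automorphism $\delta$ of $\bar\CP_K$. It preserves $B$, because $x$ is minimal in $W_Kx$. We obtain a well-defined map
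\[
\psi:\CP_K\dot x\CP_K=\bigsqcup_{u\in W_K}\CI\dot u\dot x\CI\longrightarrow\bar\CP_K,\qquad h\dot xh'\longmapsto\bar h\,\delta(\bar h'),
\]
which sends $\CI\dot u\dot x\CI$ into $B\dot uB$. Suppose that $g^{-1}\gamma g\in\CP_K\dot x\CP_K$, and put $a=\psi(g^{-1}\gamma g)$. Then for $h\in\CP_K$ and $u\in W_K$,
\begin{equation}\label{eq:fiber}
gh\CI\in Y_{ux}\iff\bar h^{-1}a\,\delta(\bar h)\in B\dot uB .
\end{equation}
In other words, the fiber of $\pi_K$ through $g\CI$ is a copy of $\CB$. Its intersection with $Y_{ux}$ consists of the points $c$ such that $(c,\theta c)$ has relative position $u$, where $\theta$ is the automorphism $\bar hB\mapsto a\delta(\bar h)B$ of $\CB$.

Every automorphism of a connected reductive group stabilizes a Borel subgroup \cite[Theorem 7.2]{St}. So $\theta$ has a fixed point, and the fiber meets $Y_x$. Therefore
\begin{equation}\label{eq:union}
\bigsqcup_{u\in W_K}Y_{ux}=\pi_K^{-1}\bigl(\pi_K(Y_x)\bigr).
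\end{equation}
This set is closed in $\Fl$, by Lemma~\ref{lem:closed} and the properness of $\pi_K$.

For $\bG'$, the same computation gives \eqref{eq:fiber} with $\delta\sigma$ in place of $\delta$. By Lang's theorem we may take $a=1$. Thus all the $X_{ux}$ have the same image under $\pi_K$, and the fibers are classical Deligne--Lusztig varieties of dimension $\ell(u)$. By \S\ref{sec:straight}(b), for every $u\in W_K$,
\begin{equation}\label{eq:X}
\dim X_{ux}=\dim X_x+\ell(u)=\begin{cases}\ell(u)&\text{if }x\in C,\\-\infty&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Reduction procedure}
We prove \eqref{eq:main} by induction on $\ell(w)$. Take a sequence $w\to ux$ as in Theorem~\ref{thm:HN}(1). If the length drops at some step, apply Lemma~\ref{lem:DL}(1) up to the first such step and Lemma~\ref{lem:DL}(2) at that step. This expresses $\dim Y_w$ and $\dim X_w$ by the same formula in terms of shorter elements, and \eqref{eq:main} follows.

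If the length never drops, Lemma~\ref{lem:DL}(1) lets us assume that $w=ux$. When $x\notin C$, both varieties are empty, by \S\ref{sec:straight}(a), \eqref{eq:union} and \eqref{eq:X}. So let $x\in C$. Then $\dim Y_x=d$, and by \eqref{eq:X} it remains to prove that
\[
\dim Y_{ux}=d+\ell(u).
\]
Let $\partial$ be the union of the $Y_{u'x}$ with $u'\in W_K$ and $\ell(u')<\ell(u)$. The inductive hypothesis and \eqref{eq:X} give
\begin{equation}\label{eq:bdry}
\dim\partial\le d+\ell(u)-1 .
\end{equation}

\subsection{Base case: upper bound}
Let $Z$ be the closure in $\Fl$ of a subvariety of $Y_{ux}$. It is projective, and the map $c\mapsto(c,\gamma c)$ sends it into $\overline{O(ux)}$. As the set \eqref{eq:union} is closed, $Z\subset Y_{ux}\cup\partial$.

If $Z\subset Y_{ux}$, then Theorem~\ref{thm:proj}(1) and \eqref{eq:union} give
\[
\dim Z=\dim\pi_K(Z)\le\dim\pi_K(Y_x)\le d .
\]
Otherwise $Z\cap\partial$ is nonempty. It is the complement of the open immersion $Z\cap Y_{ux}\to Z$, which is affine by \S\ref{sec:flag}(a). Such a complement has codimension one \cite[21.12.7]{EGA}. So $\dim Z\le\dim\partial+1\le d+\ell(u)$. In both cases, $\dim Z\le d+\ell(u)$.

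\subsection{Base case: lower bound}
Consider the fiber $\CB$ of $\pi_K$ over a point of $\pi_K(Y_x)$, with its automorphism $\theta$. In the smooth variety $\CB\times\CB$, the graph of $\theta$ has dimension $\dim\CB$. The closure of the set of pairs in relative position $u$ is irreducible of dimension $\dim\CB+\ell(u)$, and it contains the diagonal. These two subvarieties meet, because $\theta$ has a fixed point. Their intersection therefore has dimension at least $\ell(u)$.

By \eqref{eq:fiber}, this shows that $Y_{ux}\cup\partial$ meets every fiber over $\pi_K(Y_x)$ in dimension at least $\ell(u)$. By Theorem~\ref{thm:proj}(2),
\[
\dim(Y_{ux}\cup\partial)\ge\dim\pi_K(Y_x)+\ell(u)=d+\ell(u).
\]
Since $d$ is finite, \eqref{eq:bdry} forces $\dim Y_{ux}\ge d+\ell(u)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The variety $Y_\gamma$}
The name of $Y_\gamma$ reflects the fact that it is an affine Springer fiber for a Levi subgroup. He deduces this from his Hodge--Newton decomposition. We have not used it, but for completeness we give a direct argument in the real Bruhat--Tits building, in the spirit of \cite{CN}.

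By \cite[Propositions 2.4 and 3.2]{HN14}, there is a straight $x\in C$ such that $V_x$ contains a point $p\in\mathfrak a$. If $\nu_x=0$, then $\ell(x)=0$ and there is nothing to prove. Otherwise, let $\bM$ be the centralizer of $\nu_x$ and let $R$ be the line $p+\mathbb R\nu_x$. The subgroup of $\breve G$ fixing both ends of $R$ is $\breve M=\bM(L)$. So the Iwahori subgroup $\CI_\bM=\CI\cap\breve M$ consists of the elements that fix $R$ pointwise and have trivial image in $\Omega$. In particular, $\dot x$ normalizes $\CI_\bM$.

Let $g\CI\in Y_x$. Since $\inv(g\CI,\gamma^ng\CI)=x^n$, the distance from $gp$ to $\gamma^ngp$ is $n\|\nu_x\|$. Hence $gp$ lies on an axis of $\gamma$. Every geodesic line lies in an apartment, so after changing $g$ within $g\CI$ we may assume that this axis lies in the apartment of $g\bS g^{-1}$. The only point of $\CI\cdot x(p)$ in $\CA$ is $x(p)$. So $g^{-1}\gamma g$ acts on $R$ as $x$ does, that is, $g^{-1}\gamma g\in\dot x\CI_\bM$.

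After conjugation, we may thus assume that $\gamma\in\dot x\CI_\bM$. For any $g$ normalized as above, $R$ and $gR$ are then axes of $\gamma$, so they are parallel \cite[II.6.8]{BH}. Hence $g$ fixes both ends of $R$ and lies in $\breve M$. We conclude that
\[
Y_\gamma=\{g\CI_\bM\in\breve M/\CI_\bM;\ g^{-1}\gamma g\in\dot x\CI_\bM\},
\]
which is the affine Springer fiber of $\gamma$ in $\breve M$.

\end{document}
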